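\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,a4wide,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Mo}{\mathcal{M}_{0,n}}
\newcommand{\Mb}{\overline{\mathcal{M}}_{0,n}}
\newcommand{\Mh}{\widehat{\mathcal{M}}_{0,n}(\kappa)}
\newcommand{\Cb}{\overline{\mathcal{C}}_{0,n}}
\newcommand{\Hb}{\overline{\mathcal{H}}^{(d)}_{0,n}}
\newcommand{\Str}{\Pb\Omega^d\mathcal{M}_{0,n}(\kappa)}
\newcommand{\IVC}{\Pb\Omega^d\overline{\mathcal{M}}_{0,n}(\kappa)}

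\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[The incidence variety in genus $0$ as a blow-up]{A short proof of the blow-up description of the incidence variety compactification in genus $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq 2$, and let $\kappa=(k_1,\dots,k_n)$ be a vector of integers $k_i>-d$ with sum $-2d$. D.-M.~Nguyen proved that the incidence variety compactification of the stratum of $d$-differentials of type $\kappa$ is the blow-up of $\overline{\mathcal{M}}_{0,n}$ along an explicit, locally monomial, sheaf of ideals. He also determined its boundary components and its tautological line bundle. We give a short proof of these results. The universal $d$-differential is a global section of a vector bundle on $\overline{\mathcal{M}}_{0,n}$, and evaluating it at general points of the fibers shows that Nguyen's ideal is the ideal of its zero scheme.
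\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Statements of the main results}
Fix an integer $d\geq2$ and a vector $\kappa=(k_1,\dots,k_n)\in\Z^n$ with $k_i>-d$ and $\sum k_i=-2d$. A smooth pointed rational curve $(C,x_1,\dots,x_n)$ carries a $d$-differential with divisor $\sum k_ix_i$, unique up to a scalar. The lines spanned by these differentials form the projectivized stratum $\Str\simeq\Mo$. Let $\Hb$ be the vector bundle on $\Mb$ with fibers $H^0\big(C,\omega_C^{\otimes d}((d-1)\sum x_i)\big)$, and let $\Pb\Hb$ be its bundle of lines. The closure $\IVC$ of the stratum in $\Pb\Hb$ is its \emph{incidence variety compactification}.

Set $\mu_i=-k_i/d$ and $\mu(I)=\sum_{i\in I}\mu_i$, so that $\mu_i<1$ and $\sum\mu_i=2$. The boundary divisors $D_\Sc$ of $\Mb$ are indexed by the set $\Pc$ of partitions $\Sc=\{I_0,I_1\}$ of $\{1,\dots,n\}$ with $|I_0|,|I_1|\geq2$. We number the two parts so that $\mu(I_0)\leq1\leq\mu(I_1)$, fixing an arbitrary choice in case of equality, and we put
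\[
\mu_\Sc:=\mu(I_1)-1,\qquad m(\Sc):=d\mu_\Sc=d+\sum_{i\in I_0}k_i\in\Z_{\geq0}.
\]

Let $\xx\in\Mb$ be a point whose curve $C_\xx$ has $r$ nodes, and components $C^0_\xx,\dots,C^r_\xx$. A node $\alpha$ induces a partition $\Sc_\alpha=\{I_{0,\alpha},I_{1,\alpha}\}\in\Pc$ and cuts $C_\xx$ into two subcurves. We call the one marked by $I_{0,\alpha}$ the \emph{light side} of $\alpha$, and the other one its \emph{heavy side}. Take a neighborhood $\Uc_\xx$ of $\xx$ which meets no boundary divisor other than the $D_{\Sc_\alpha}$, and on which $D_{\Sc_\alpha}$ is cut out by a coordinate $t_\alpha$. Define
\begin{equation}\label{eq:ideal}
t^{\beta_j}:=\prod_{\substack{\alpha:\ C^j_\xx\text{ lies on}\\ \text{the light side of }\alpha}}t_\alpha^{m(\Sc_\alpha)},
\qquad
\Ic_{\Uc_\xx}:=(t^{\beta_0},\dots,t^{\beta_r})\subset\Oc_{\Uc_\xx}.
\end{equation}
Finally, let $\hat\Pc(\mu)$ consist of the elements of $\Pc$ and of the partitions $\{I_0,I_1,\dots,I_r\}$ of $\{1,\dots,n\}$ with
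\[
r\geq2,\qquad \mu(I_0)<1,\qquad \mu(I_j)>1\quad (1\leq j\leq r).
\]
The purpose of this paper is to give a short proof of the following result.

\begin{Theorem}[{Nguyen \cite[Th.~1.1]{Ng21}}]\label{th:main}\hfill
\begin{itemize}
\item[(i)] The ideals $\Ic_{\Uc_\xx}$ are the restrictions of a single sheaf of ideals $\Ic$ on $\Mb$.
\item[(ii)] Let $\hat p:\Mh\to\Mb$ be the blow-up along $\Ic$. Then $\Mh$ and $\IVC$ are isomorphic over $\Mb$.
\item[(iii)] The irreducible components of $\partial\Mh:=\Mh\setminus\Mo$ are divisors $\hat D_\Sc$, indexed bijectively by the partitions $\Sc\in\hat\Pc(\mu)$.
\end{itemize}
\end{Theorem}

The argument also gives the second theorem of \cite{Ng21}. Let $\Ec$ be the exceptional Cartier divisor, whose ideal is $\Ic\cdot\Oc_{\Mh}$. Let $\hat\Lc_\mu$ be the pullback to $\Mh$ of the line bundle $\Oc(-1)$ on $\Pb\Hb$. Extend the function $m$ to all $\Sc=\{I_0,\dots,I_r\}\in\hat\Pc(\mu)$ by $m(\Sc):=d^r\prod_{j=1}^r(\mu(I_j)-1)$.

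\begin{Theorem}[{Nguyen \cite[Th.~1.2]{Ng21}}]\label{th:div}\hfill
\begin{itemize}
\item[(a)] The Weil divisor of $\Ec$ is $\sum_{\Sc\in\hat\Pc(\mu)}(|\Sc|-2)\,m(\Sc)\,\hat D_\Sc$.
\item[(b)] We have $\hat\Lc_\mu\sim_\Q\hat p^*\Dc_\mu+\Ec$, where
\[
\Dc_\mu:=\frac{d}{(n-1)(n-2)}\sum_{\Sc=\{I_0,I_1\}\in\Pc}(|I_0|-1)\big(|I_1|-1-(n-1)\mu_\Sc\big)\,D_\Sc .
\]
\item[(c)] If no $k_i$ is a multiple of $d$, then for the volume form of \cite{Ng22},
\[
\mathrm{vol}_1(\Str)=\frac{(-1)^{n-3}\,\pi^{n-2}}{d^{n-3}\,(n-2)!}\,\big(\hat p^*\Dc_\mu+\Ec\big)^{n-3}.
\]
\end{itemize}
\end{Theorem}

\begin{Remark}
Our proofs of Theorem~\ref{th:main} and of Theorem~\ref{th:div}(a),(b) use only textbook algebraic geometry and the standard properties of $\Mb$ listed in \S\ref{sec:curve}. As in \cite{Ng21}, part (c) is obtained by inserting (b) into a known volume formula, stated in \eqref{eq:vol} below, which we do not reprove.
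\end{Remark}

\subsection{Motivations and related works}
Incidence variety compactifications go back to Gendron \cite{Gen} and to Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{BCGGM1,BCGGM2}, who characterized their points. Theorem~\ref{th:main} describes them as varieties in genus $0$, and it underlies the volume recursion of \cite{Ng23}.

The proof in \cite{Ng21} goes from local to global. The universal curve is written by equations in $(\Pb^1)^{r+1}$, one differential is attached to each factor, and the ratios of these differentials are computed. The local ideals are then glued and analyzed by means of principal subcurves, and the map to $\Pb\Hb$ is assembled chart by chart. Chen, Grushevsky, Holmes, M\"oller and Schmitt \cite[\S7]{CGHMS} retrieve the blow-up description by another route. They start from the space of logarithmic, or multi-scale, differentials, which they realize in genus $0$ as the normalization of a different blow-up of $\Mb$.

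Our proof starts from a global object. The divisor of the universal $d$-differential is found by computing one degree on a curve with one node (Lemma~\ref{lm:div}). This makes the differential a global section of a twist of $\Hb$. The main step, Proposition~\ref{prop:zero}, is that the values of this section at general points of the fibers are the monomials $t^{\beta_j}$, up to units. Parts (i) and (ii) of Theorem~\ref{th:main} then follow from the definition of a blow-up. We need no explicit model of the universal curve, no gluing, no proof of injectivity, and no auxiliary moduli space.

Several ingredients come from earlier work. The statement of Lemma~\ref{lm:div} is due to Kawamata \cite[Th.~4]{Kaw} for positive weights. For general weights it is contained in \cite[Th.~7.1]{Ng21}, where it is deduced from the local formulas after Theorem~\ref{th:main} has been proved. Twisting by components of the fibers is also the basic device of \cite{BCGGM1,BCGGM2,CGHMS}. The dimension count and the length computation in \S\ref{sec:boundary} follow \cite[Prop.~4.7, Lem.~6.1]{Ng21}, with a single orientation of the dual tree in place of the study of principal subcurves. Boundary expressions for the $\psi$-classes were used in this context by Koziarz and Nguyen \cite{KN}. Here they replace the Grothendieck--Riemann--Roch computation invoked in \cite{Ng21}.

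\subsection{Organization}
In \S\ref{sec:section} we construct the global section. In \S\ref{sec:blowup} we compute its zero scheme and deduce Theorem~\ref{th:main}(i),(ii). Theorem~\ref{th:main}(iii) is proved in \S\ref{sec:boundary}, and Theorem~\ref{th:div} in \S\ref{sec:tauto}.

\section{The universal $d$-differential}\label{sec:section}
\subsection{The universal curve}\label{sec:curve}
Let $p:\Cb\to\Mb$ be the universal curve, $\omega$ its relative dualizing sheaf, and $\Gamma_1,\dots,\Gamma_n$ the marked sections. We use the following standard facts (see \cite{Knu} and \cite[Chap.~X, XVII]{ACG}).
\begin{itemize}
\item[(F1)] The variety $\Mb$ is smooth and projective of dimension $n-3$, and its boundary has simple normal crossings. The curves with a given marked dual tree with $r$ edges form an irreducible locally closed stratum of codimension $r$. For $\yy\in\Uc_\xx$, the dual tree of $C_\yy$ is obtained from that of $C_\xx$ by contracting the edges $\alpha$ with $t_\alpha(\yy)\neq0$.
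\item[(F2)] The variety $\Cb$ is smooth, and $p$ is a submersion away from the nodes. For $\Sc\in\Pc$ we have $p^*D_\Sc=F^0_\Sc+F^1_\Sc$, where the prime divisors $F^0_\Sc$ and $F^1_\Sc$ are swept out by the light and the heavy sides of the nodes of type $\Sc$. Near such a node $\alpha$, the family has the form $zw=t_\alpha$, and these two divisors are $\{z=0\}$ and $\{w=0\}$.
\item[(F3)] On $\Gamma_i\simeq\Mb$, the bundles $\omega$ and $\Oc(-\Gamma_i)$ have the same class $\psi_i$. For distinct $i,j,k$, this class is the sum of the $D_\Sc$ such that $\Sc$ has $i$ in one part and $j,k$ in the other.
\end{itemize}
Equalities of ideals and multiplicities of divisors can be checked in holomorphic local coordinates, and we do so freely.

Put $\Kc:=\omega^{\otimes d}\big((d-1)\sum\Gamma_i\big)$. The space $H^1(C_\xx,\Kc)$ is dual to the space of sections of $\omega_{C_\xx}(\sum x_i)^{\otimes(1-d)}$. By stability this bundle has negative degree on every component, so $H^1(C_\xx,\Kc)=0$. Hence $\Hb:=p_*\Kc$ is locally free, with fibers $H^0(C_\xx,\Kc)$ \cite[III.12.11]{Har}.

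\subsection{The divisor of the universal differential}
Sending three marked points to $0,1,\infty$, with $x_n=\infty$, identifies $p^{-1}(\Mo)$ with $\Mo\times\Pb^1$. We regard
\[
q:=\prod_{i=1}^{n-1}(z-x_i)^{k_i}\,(dz)^d
\]
as a rational section of $\omega^{\otimes d}$ on $\Cb$.

\begin{Lemma}\label{lm:div}
There is a divisor $\Delta$ on $\Mb$, supported on the boundary, such that
\begin{equation}\label{eq:div}
\operatorname{div}(q)=\sum_{i=1}^nk_i\Gamma_i+\sum_{\Sc\in\Pc}m(\Sc)F^0_\Sc+p^*\Delta .
\end{equation}
\end{Lemma}
\begin{proof}
Over $\Mo$ the divisor of $q$ is $\sum k_i\Gamma_i$. The remaining part of $\operatorname{div}(q)$ is an integral combination of the divisors $F^0_\Sc$ and $F^1_\Sc=p^*D_\Sc-F^0_\Sc$. Thus \eqref{eq:div} holds with some integers $c_\Sc$ in place of $m(\Sc)$.

Take a fiber with exactly one node, of type $\Sc=\{I_0,I_1\}$, and let $Y\simeq\Pb^1$ be its light side. On $Y$, the bundle $\omega$ has degree $-1$, pullbacks from $\Mb$ have degree $0$, and $F^0_\Sc\cdot Y=-F^1_\Sc\cdot Y=-1$ by (F2). The other divisors $F^0_{\Sc'}$ miss $Y$. Taking degrees on $Y$ gives $-d=\sum_{i\in I_0}k_i-c_\Sc$, that is, $c_\Sc=m(\Sc)$.
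\end{proof}

Viewed as a rational section of $\Kc\otimes p^*\Oc(-\Delta)$, the differential $q$ therefore has divisor
\begin{equation}\label{eq:effective}
\sum_{i=1}^n(k_i+d-1)\Gamma_i+\sum_{\Sc\in\Pc}m(\Sc)F^0_\Sc .
\end{equation}
This divisor is effective and $\Cb$ is smooth, so the section is regular. By the projection formula it defines a global section
\[
s\in H^0(\Mb,\Vc),\qquad \Vc:=\Hb\otimes\Oc(-\Delta).
\]
We have $\Pb\Vc=\Pb\Hb$. For $\xx\in\Mo$, the vector $s(\xx)$ is non-zero, and $[s(\xx)]$ is the point of $\Str$ above $\xx$.

\section{Blow-up of $\Mb$}\label{sec:blowup}
\subsection{The ideal sheaf}
Define $\Ic$ to be the ideal of the zero scheme of $s$, that is, the image of $s^\vee:\Vc^\vee\to\Oc_{\Mb}$.

\begin{Proposition}\label{prop:zero}
For every $\xx\in\Mb$, the restriction of $\Ic$ to $\Uc_\xx$ is $(t^{\beta_0},\dots,t^{\beta_r})$.
\end{Proposition}
\begin{proof}
We compare the stalks at a point $\yy\in\Uc_\xx$. Choose distinct points $z_1,\dots,z_N\in C_\yy$, none of them a node or a marked point, so that every component $Y$ of $C_\yy$ contains more than $\max(0,\deg\Kc|_Y)$ of them. Extend these points to holomorphic sections of $p$ near $\yy$, and trivialize $\Kc\otimes p^*\Oc(-\Delta)$ along each section. Evaluation gives a map of vector bundles near $\yy$,
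\[
\mathrm{ev}:\Vc\longrightarrow\Oc^{\oplus N}.
\]
A section of $\Kc|_{C_\yy}$ which vanishes at all the $z_a$ vanishes on every component. So $\mathrm{ev}$ is injective on the fiber at $\yy$, and its transpose is surjective near $\yy$. It follows that the stalk $\Ic_\yy$ is generated by the $N$ entries of $\mathrm{ev}(s)$.

These entries can be read off from \eqref{eq:effective}. Let $Y$ be the component containing $z_a$. No $\Gamma_i$ passes through $z_a$. The divisor $F^0_{\Sc_\alpha}$ passes through $z_a$ exactly when it contains $Y$. In that case $F^1_{\Sc_\alpha}$ misses $z_a$, so $F^0_{\Sc_\alpha}$ has equation $t_\alpha\circ p=0$ near $z_a$. Thus the $a$-th entry of $\mathrm{ev}(s)$ is a unit times
\[
\tau_Y:=\prod_{\alpha:\ Y\subset F^0_{\Sc_\alpha}}t_\alpha^{m(\Sc_\alpha)},
\]
and $\Ic_\yy$ is generated by the $\tau_Y$, where $Y$ runs over all components of $C_\yy$.

The contraction in (F1) maps the set of components of $C_\xx$ onto that of $C_\yy$. If it sends $C^j_\xx$ to $Y$, then $t^{\beta_j}$ and $\tau_Y$ differ only by powers of those $t_\alpha$ which are units at $\yy$. Hence $\Ic_\yy=(t^{\beta_0},\dots,t^{\beta_r})$.
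\end{proof}

\subsection{Proof of Theorem~\ref{th:main}(i) and (ii)}
\begin{proof}
Part (i) is Proposition~\ref{prop:zero}. The surjection $\Vc^\vee\to\Ic$ induces a surjection of graded algebras $\operatorname{Sym}\Vc^\vee\to\bigoplus_{k\geq0}\Ic^k$, and hence a closed immersion over $\Mb$,
\[
\iota:\Mh=\operatorname{Proj}\bigoplus_{k\geq0}\Ic^k\hookrightarrow\operatorname{Proj}\operatorname{Sym}\Vc^\vee=\Pb\Vc=\Pb\Hb .
\]
Over $\Mo$ the ideal $\Ic$ is trivial and $\iota(\xx)=[s(\xx)]$, so $\iota(\Mo)=\Str$. The blow-up of a variety along a non-zero ideal is reduced and irreducible \cite[II.7.16]{Har}. Therefore $\iota$ is an isomorphism onto the closure of $\Str$.
\end{proof}

By \cite[II.7.13]{Har}, we also have $\iota^*\Oc_{\Pb\Vc}(1)=\Ic\cdot\Oc_{\Mh}=\Oc(-\Ec)$. The tautological subbundle of $\Vc$ is that of $\Hb$ twisted by $\Oc(-\Delta)$, so
\begin{equation}\label{eq:tauto}
\hat\Lc_\mu\simeq\Oc(\hat p^*\Delta+\Ec).
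\end{equation}

\section{Boundary of the blow-up}\label{sec:boundary}
For $\Sc=\{I_0,\dots,I_r\}\in\hat\Pc(\mu)$, let $D^*_\Sc$ be the stratum of curves with components $C^0,\dots,C^r$ such that $C^j$ is marked by $I_j$, and $C^0$ meets each of $C^1,\dots,C^r$. Such curves are stable. This is clear for $r=1$. For $r\geq2$, the inequalities $\mu_i<1<\mu(I_j)$ give $|I_j|\geq2$ for $j\geq1$, and $\mu(I_0)<2-r\leq0$ gives $I_0\neq\varnothing$. Define $\hat D_\Sc$ to be the closure of $\hat p^{-1}(D^*_\Sc)$.

We first show that no other stratum has fibers large enough to produce a divisor.

\begin{Lemma}\label{lm:star}
If $C_\xx$ has $r\geq1$ nodes and $\dim\hat p^{-1}(\xx)\geq r-1$, then $\xx\in D^*_\Sc$ for some $\Sc\in\hat\Pc(\mu)$.
\end{Lemma}
\begin{proof}
The case $r=1$ is clear, so let $r\geq2$. If $\Ic$ has $g$ generators near $\xx$, then $\hat p^{-1}(\xx)\subset\Pb^{g-1}$. So $\Ic$ needs at least $r$ generators near $\xx$.

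Orient each edge of the dual tree from its light side to its heavy side. If $\alpha$ goes from $j$ to $k$, no other node separates $C^j_\xx$ from $C^k_\xx$, and \eqref{eq:ideal} gives
\begin{equation}\label{eq:edge}
t^{\beta_j}=t_\alpha^{m(\Sc_\alpha)}\,t^{\beta_k}.
\end{equation}
Following arrows in a finite tree always leads to a sink, so the monomials of the sinks generate $\Ic$. Thus at least $r$ of the $r+1$ vertices are sinks. All the edges must then start at the same vertex, which we number $0$.

Let $I_j$ be the set of markings on $C^j_\xx$. The orientation says that $\mu(I_j)\geq1$ for $j\geq1$. Suppose that $\mu(I_j)=1$ for some $j\geq 1$, and pick $k\notin\{0,j\}$. By \eqref{eq:edge}, $t^{\beta_j}=t^{\beta_0}$ is a multiple of $t^{\beta_k}$, so $r-1$ monomials generate $\Ic$, a contradiction. Hence $\mu(I_j)>1$ for all $j\geq1$. Then $\mu(I_0)<0$, and $\{I_0,\dots,I_r\}\in\hat\Pc(\mu)$.
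\end{proof}

\begin{Lemma}\label{lm:mult}
For every $\Sc=\{I_0,\dots,I_r\}\in\hat\Pc(\mu)$, the set $\hat D_\Sc$ is an irreducible divisor, and its coefficient in $\Ec$ is $(r-1)\,m(\Sc)$.
\end{Lemma}
\begin{proof}
If $r=1$, then $t^{\beta_1}=1$. So $\Ic$ is trivial near $D^*_\Sc$, and both claims hold.

Let $r\geq2$ and $\xx\in D^*_\Sc$. Write $t_j$ for the coordinate of the node $C^0_\xx\cap C^j_\xx$, and put $m_j:=d(\mu(I_j)-1)>0$. Near $\xx$, the ideal $\Ic$ is generated by the monomials $t^{\beta_j}=\prod_{k\neq j}t_k^{m_k}$, for $1\leq j\leq r$. Hence $\hat p$ is locally the product of an identity map with the projection $B\to\C^r$, where $B\subset\C^r\times\Pb^{r-1}$ is the closure of the graph
\[
G=\big\{(t,[t_1^{-m_1}:\dots:t_r^{-m_r}]),\ t\in(\C^*)^r\big\}.
\]
Let $T\subset\Pb^{r-1}$ be the torus where no coordinate $v_j$ vanishes, normalized by $v_r=1$. Consider the ring
\[
A:=\C[T][\varepsilon,t_1,\dots,t_r]\big/\big(t_j^{m_j}-\varepsilon/v_j,\ 1\leq j\leq r\big).
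\]
Since $\varepsilon=t_r^{m_r}$ in $A$, the scheme $W:=\operatorname{Spec}A$ is closed in $\C^r\times T$. Its open subscheme $\{\varepsilon\neq0\}$ is $G$. The ring $A$ is free over $\C[T][\varepsilon]$, with basis the monomials $\prod t_j^{a_j}$ for $0\leq a_j<m_j$. So $A$ embeds in $A[1/\varepsilon]=\C[G]$, which means that $W$ is the open subvariety $B\cap(\C^r\times T)$ of $B$.

The zero set of $\varepsilon$ in $W$ is $\{0\}\times T$. Thus the fiber of $B$ over $0$ is all of $\Pb^{r-1}$, and the set $\hat p^{-1}(D^*_\Sc)$ is a $\Pb^{r-1}$-bundle over $D^*_\Sc$. It is therefore irreducible, of dimension $(n-3-r)+(r-1)=n-4$.

By definition \cite[\S1.2]{Ful}, the order of $\varepsilon$ along $\{0\}\times T$ is the length of
\[
\C(T)[t_1,\dots,t_r]/(t_1^{m_1},\dots,t_r^{m_r}),
\]
which is $m_1\cdots m_r=m(\Sc)$. On $W$, each of $t^{\beta_1},\dots,t^{\beta_r}$ is a unit times $\varepsilon^{r-1}$. So $\Ec$ has equation $\varepsilon^{r-1}=0$ there, and its coefficient is $(r-1)\,m(\Sc)$.
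\end{proof}

\subsection*{Proof of Theorem~\ref{th:main}(iii)}
\begin{proof}
The boundary $\partial\Mh=\hat p^{-1}(\partial\Mb)$ is locally defined by one non-zero equation. So each of its irreducible components $Z$ has dimension $n-4$. As there are finitely many strata, the preimage of some stratum $S\subset\partial\Mb$ contains a dense open subset of $Z$. If $S$ has codimension $r$, some fiber of $\hat p$ over $S$ has dimension at least $(n-4)-(n-3-r)=r-1$. Lemma~\ref{lm:star} gives $S=D^*_\Sc$ with $\Sc\in\hat\Pc(\mu)$, and then $Z=\hat D_\Sc$ by Lemma~\ref{lm:mult}.

Conversely, every $\hat D_\Sc$ is an irreducible divisor contained in the boundary, hence a component of it. Its image in $\Mb$ is the closure of $D^*_\Sc$, which determines $\Sc$.
\end{proof}

\section{Proof of Theorem~\ref{th:div}}\label{sec:tauto}
\begin{proof}
(a) The divisor $\Ec$ is supported on the boundary, so the formula follows from Theorem~\ref{th:main}(iii) and Lemma~\ref{lm:mult}.

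\smallskip
(b) By \eqref{eq:tauto}, it suffices to show that $\Delta\sim_\Q\Dc_\mu$. The restriction of $F^0_\Sc$ to $\Gamma_i$ is $D_\Sc$ if $i\in I_0$, and is $0$ otherwise. Restricting the classes in \eqref{eq:div} to $\Gamma_i$ and using (F3), we get
\begin{equation}\label{eq:Delta}
\Delta\sim(d+k_i)\psi_i-\sum_{\Sc\in\Pc:\ i\in I_0}m(\Sc)D_\Sc\qquad(1\leq i\leq n).
\end{equation}
For $\Sc=\{I_0,I_1\}\in\Pc$, write $a=|I_0|$, $b=|I_1|$ and $m=m(\Sc)$. Averaging (F3) over all pairs $\{j,k\}$ not containing $i$ represents $\psi_i$ by a boundary $\Q$-divisor. The coefficient of $D_\Sc$ in it is $\frac{b(b-1)}{(n-1)(n-2)}$ if $i\in I_0$, and $\frac{a(a-1)}{(n-1)(n-2)}$ if $i\in I_1$. Moreover,
\[
\sum_{i\in I_0}(d+k_i)=d(a-1)+m,\qquad\sum_{i\in I_1}(d+k_i)=d(b-1)-m.
\]
Summing \eqref{eq:Delta} over $i$ thus represents $n\Delta$ by a boundary $\Q$-divisor in which $D_\Sc$ has coefficient
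\begin{multline*}
\frac{\big(d(a-1)+m\big)\,b(b-1)+\big(d(b-1)-m\big)\,a(a-1)}{(n-1)(n-2)}-am\\
=\frac{nd(a-1)(b-1)}{(n-1)(n-2)}+m\Big(\frac{b-a}{n-2}-a\Big)
=n\cdot\frac{(a-1)\big(d(b-1)-(n-1)m\big)}{(n-1)(n-2)},
\end{multline*}
where we used $a+b=n$. Since $m=d\mu_\Sc$, this is the coefficient of $D_\Sc$ in $n\Dc_\mu$.

\smallskip
(c) When no $k_i$ is a multiple of $d$, it is known that
\begin{equation}\label{eq:vol}
\mathrm{vol}_1(\Str)=\frac{(-1)^{n-3}\,\pi^{n-2}}{d^{n-3}\,(n-2)!}\;c_1(\Oc(-1))^{n-3}\cdot[\IVC].
\end{equation}
This is \cite[Th.~1.4(b)]{Ng22}; see also \cite{CMZ}, and \cite[Th.~3.1]{Ng23} for the present formulation. The claim follows from \eqref{eq:vol}, Theorem~\ref{th:main}(ii) and part (b).
\end{proof}

\end{document}
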